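\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{A solution to the problem of S\'ark\"ozy and S\'os\\ for multivariate linear forms}
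\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all positive integers $k_1,\dots,k_d$ for which there is an infinite set $\mA\subseteq\NN_0$ such that the number of solutions of $k_1a_1+\dots+k_da_d=n$ in $\mA$ is the same for all large $n$. Such a set exists if and only if the coefficients are distinct powers of one integer, one of them equals $1$, and their exponents form a set that tiles $\ZZ$ by translations. This answers a question of S\'ark\"ozy and S\'os from 1997. For each such form we also determine which constants occur.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $k_1,\dots,k_d\in\NN$. To an infinite set $\mA\subseteq\NN_0$ we associate the representation function
\[
	r_{\mA}(n)=r_{\mA}(n;k_1,\dots,k_d)=\#\big\{(a_1,\dots,a_d)\in\mA^d : k_1a_1+\dots+k_da_d=n\big\}.
\]
The problem of S\'ark\"ozy and S\'os~\cite[Problem 7.1]{SS} is to decide which coefficients allow this function to be eventually constant. For two variables the answer is known. Moser~\cite{Moser} found a set with $r_{\mA}(n;1,k)=1$ for all $n\geq 0$ whenever $k\ge2$, and Cilleruelo and Ru\'e~\cite{CR} proved that no other pair of coefficients admits an eventually constant representation function.

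In more variables, several families of forms have been excluded. Ru\'e~\cite{Rue} treated those in which the multiplicities of the coefficients have a common divisor greater than $1$. Li and Ma~\cite{LM} treated those in which some prime power divides the smallest coefficient and none of the larger ones. Ru\'e and Spiegel~\cite{RS} treated those in which each $k_i$ is a non-empty product of distinct members of a fixed family of pairwise co-prime integers greater than $1$. They left open all forms with a coefficient equal to $1$, singled out $(1,1,2)$, $(1,2,6)$ and $(1,2,8)$, and conjectured that only the tuples $(1,k,\dots,k^{d-1})$ can occur. Kiss and S\'andor~\cite{KS} classified the forms and sets satisfying the stronger condition that $r_{\mA}(n)=1$ for \emph{every} $n\ge0$. Their list contains tuples such as $(1,2,16,32)$, so it already shows that the conjecture needs to be modified. Most recently, T\'afula~\cite{Tafula} constructed sets whose representation function is eventually positive and \emph{bounded}, provided that the coefficients have no common divisor and their $p$--adic valuations tile a cyclic group for some prime $p$.

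We solve the problem for all forms. A finite set $T\subset\ZZ$ \emph{tiles} $\ZZ$ if there is a set $W\subseteq\ZZ$ such that every integer is uniquely of the form $t+w$ with $t\in T$ and $w\in W$.

\begin{theorem}\label{thm:main}
	Let $d\ge2$ and $k_1,\dots,k_d\in\NN$. There is an infinite set $\mA\subseteq\NN_0$ for which $r_{\mA}(n;k_1,\dots,k_d)$ is eventually constant if and only if
	\[
		\{k_1,\dots,k_d\}=\{k^t : t\in T\}
	\]
	for some integer $k\ge2$ and some $d$--element set $T\subset\NN_0$ that contains $0$ and tiles $\ZZ$. There is an infinite set for which it is eventually periodic if and only if $\{k_1,\dots,k_d\}=\{hk^t: t\in T\}$ for such $k$ and $T$ and some $h\in\NN$.
\end{theorem}

By a theorem of Newman~\cite{Newman}, a set of prime cardinality $d$ tiles $\ZZ$ exactly when all its non-zero differences have the same $d$--adic valuation. For prime $d$ the forms with an eventually constant representation function are therefore those with coefficients $1,k^{t_2},\dots,k^{t_d}$, where $0,t_2,\dots,t_d$ is a complete residue system modulo $d$. This rules out $(1,1,2)$, $(1,2,6)$ and $(1,2,8)$. It also shows that the conjecture of~\cite{RS} fails for three variables, and that the list of~\cite{KS} does not contain all solutions of the problem. For instance, let $\mA$ consist of the integers whose non-zero binary digits lie in the positions $\{2\}\cup3\NN_0$. Then
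\[
	\sum_{n\ge0}r_{\mA}(n;1,2,32)\,z^n=\frac{(1+z^8)(1+z^{128})}{1-z},
\]
so that $r_{\mA}(n;1,2,32)=4$ for all $n\ge136$.

We can also say which constants occur. Let $T$ be as in Theorem~\ref{thm:main}. For $W\subseteq\NN_0$, let $c_W(n)$ be the number of pairs $(t,w)\in T\times W$ with $t+w=n$. We call $W$ an \emph{eventual complement} of $T$ if $c_W(n)\ge1$ for all $n\ge0$ and $c_W(n)=1$ for all large $n$. Its \emph{excess} is $\sum_{n\ge0}(c_W(n)-1)$, and $\mE(T)$ denotes the set of excesses of all eventual complements of $T$.

\begin{theorem}\label{thm:values}
	Let $k_1,\dots,k_d$ be the numbers $k^t$, $t\in T$, with $k$ and $T$ as in Theorem~\ref{thm:main}, and write $k=p_1\cdots p_l$ as a product of primes, not necessarily distinct. There is an infinite set $\mA \subseteq \NN_0$ with $r_{\mA}(n)=c$ for all large $n$ if and only if
	\begin{equation}\label{eq:values}
		c=u^{d-1}v^d\,p_1^{x_1}\cdots p_l^{x_l}\qquad\text{for some } u,v\in\NN \text{ and } x_1,\dots,x_l\in\mE(T).
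	\end{equation}
\end{theorem}

In particular, $c=1$ is possible exactly when $0\in\mE(T)$, and then the construction below gives $r_{\mA}(n)=1$ for all $n\ge0$. So the forms that can represent all large integers uniquely are precisely those of~\cite{KS}. For Moser's forms $(1,k)$, on the other hand, every positive integer $c$ occurs.

Comparing orders of growth at roots of unity is the idea behind~\cite{CR} and~\cite{RS}, and our relation~\eqref{eq:relation} is a version of the recurrence in~\cite{RS}. Li and Ma~\cite{LM} pass to a cyclotomic part of the functional equation and expand its solution as a product of powers of $1-z^n$, as we will. The construction uses digits in the manner of~\cite{Moser,KS,Tafula}. The new step is to show that, because the generating function of $\mA$ has integer coefficients and grows slowly, the exponents in this product are supported on finitely many geometric progressions. The orders of growth can then be computed exactly, and the trivial upper bound on them produces the tiling.

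\section{Preliminaries}\label{sec:prel}

We order the coefficients so that $k_1\le\dots\le k_d$. Except in the construction at the end of Section~\ref{sec:proof}, $\mA$ is a fixed infinite set for which $r_{\mA}$ is eventually periodic with period $N$. Translating $\mA$ only shifts $r_{\mA}$, so we assume $0\in\mA$. Implied constants may depend on these data. We write $\mD=\{z \in \CC:|z|<1\}$, and $\nu_p$ denotes the $p$--adic valuation.

\paragraph{Generating functions.} For $h\in1+z\CC[[z]]$ put $\mN(h)=h(z^{k_1})\cdots h(z^{k_d})$. The map $\mN$ is multiplicative, and a look at the first non-constant term of $h$ shows that $\mN(h)=1$ only for $h=1$. Following Dirac~\cite{Dirac}, we consider $f(z)=\sum_{a\in\mA}z^a$. Our assumption says that
\begin{equation}\label{eq:functional}
	F(z):=\mN(f)=\sum_{n\ge0}r_{\mA}(n)z^n=\frac{P(z)}{1-z^N},\qquad P\in\ZZ[z],\quad P(0)=1.
\end{equation}
Here $P(1)$ is the sum of $r_{\mA}$ over a late period, which is positive because $\mA$ is infinite. For $0\le y<1$ we have $f(y^{k_d})^d\le F(y)\le f(y)^d$ and $F(y)\asymp(1-y)^{-1}$. Hence
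\begin{equation}\label{eq:growth}
	f(y)\asymp(1-y)^{-1/d}\qquad\text{and}\qquad|f(z)|\le f(|z|)\quad(z\in\mD).
\end{equation}

\paragraph{Cyclotomic polynomials.} Let $\phi_n$ be the set of primitive $n$--th roots of unity, $\varphi(n)$ its size and $\Phi_n$ the cyclotomic polynomial of order $n$. Let $s_n\in\ZZ$ be the order of the rational function $F$ at the points of $\phi_n$, so that $s_n=0$ for all large $n$. We first remove the zeros of $P$ that are not roots of unity, without losing integrality.

\begin{lemma}\label{lem:cyclotomic}
	We can write $f=Qg$, where $Q\in\ZZ[z]$ satisfies $Q(0)=1$ and vanishes at no root of unity, $g\in1+z\ZZ[[z]]$ is analytic and has no zeros in $\mD$, and
	\begin{equation}\label{eq:g}
		\mN(g)=\frac{C(z)}{1-z^N}
	\end{equation}
	with $C$ a product of polynomials $\Phi_n$, $n\ge2$. Moreover,
	\begin{equation}\label{eq:logg}
		\big|\log|g(z)|\big|\ll\log\frac2{1-|z|}\qquad(z\in\mD).
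	\end{equation}
\end{lemma}

\begin{proof}
	If $\alpha\in\mD$ is a zero of $f$, then its $k_1$--th roots are zeros of $P$. So $f$ has finitely many zeros in $\mD$, and their reciprocals are algebraic integers, as $P(0)=1$.

	Let $\overline\QQ\subset\CC$ be the field of algebraic numbers. For a finitely supported function $u\colon\overline\QQ^\times\to\ZZ$ put $[u]=\prod_\alpha(1-z/\alpha)^{u(\alpha)}$ and $u^*(\alpha)=\sum_iu(\alpha^{k_i})$. Then $\mN([u])=[u^*]$, so $u^*=0$ implies $u=0$.

	For $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$ let $X_\sigma=\{\alpha\ne0:|\sigma\alpha|<1\}$. Note that $\alpha\in X_\sigma$ if and only if $\alpha^{k_i}\in X_\sigma$. Define $u_\sigma(\alpha)=\ord_{\sigma\alpha}f$ on $X_\sigma$. By~\eqref{eq:functional},
	\[
		\sum_iu_\sigma(\alpha^{k_i})=\ord_{\sigma\alpha}P=\ord_\alpha P\qquad(\alpha\in X_\sigma).
	\]
	The function $u'$ that equals $u_\sigma-u_\tau$ on $X_\sigma\cap X_\tau$ and $0$ elsewhere therefore has $(u')^*=0$, and so it vanishes. Hence the $u_\sigma$ are restrictions of a single function $u\ge0$ on $X=\bigcup_\sigma X_\sigma$, which we extend by $0$. It is Galois invariant, since for $\alpha\in X_\sigma$ we have $u(\tau\alpha)=u_{\sigma\tau^{-1}}(\tau\alpha)=u_\sigma(\alpha)$. Its support is the finite set of conjugates of the zeros of $f$ in $\mD$. Thus $Q=[u]$ lies in $\ZZ[z]$ and vanishes at no root of unity. Taking $\sigma$ to be the identity shows that $g=f/Q$ is analytic and has no zeros in $\mD$.

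	We have $u^*(\alpha)=\ord_\alpha P$ on $X$ and $u^*=0$ outside $X$. So $C=P/\mN(Q)$ is the factor of $P$ that collects the zeros $\alpha\notin X$. For such a zero, $1/\alpha$ is an algebraic integer whose conjugates all have modulus at most $1$, hence a root of unity by Kronecker's theorem. Since $P(1)\ne0$, the polynomial $C$ has the stated form.

	For $|z|$ close to $1$ we have $|Q(z)|\gg(1-|z|)^{\deg Q}$, so~\eqref{eq:growth} gives the upper bound for $\log|g(z)|$ in~\eqref{eq:logg}. For the lower bound, write $z=w^{k_1}$ and use
	\[
		\log|g(z)|=\log\Big|\frac{C(w)}{1-w^N}\Big|-\sum_{i\ge2}\log|g(w^{k_i})|
	\]
	together with the upper bound and $|C(w)|\ge(1-|w|)^{\deg C}$.
\end{proof}

\paragraph{Rational power series.} Let $\bx=(x_1,\dots,x_m)$. A \emph{linear set} is a set $\bb+\NN_0\bv_1+\dots+\NN_0\bv_l$ with $l\ge0$, $\bb\in\NN_0^m$ and \emph{generators} $\bv_j\in\NN_0^m\setminus\{\mathbf 0\}$. We will use the following known results.
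\begin{itemize}
	\item[(A)] (Boyd~\cite{Boyd}) If $K\in\ZZ[\bx]\setminus\{0\}$ and $\log|K|$ has mean $0$ on the torus $|x_1|=\dots=|x_m|=1$, then $K$ is, up to sign and a Laurent monomial, a product of factors $\Phi_n(\bx^{\ba})$ with $\ba\in\ZZ^m\setminus\{\mathbf 0\}$.
	\item[(B)] (Sturmfels~\cite{Sturmfels}, see also Woods~\cite{Woods}) Let $U\in\ZZ[\bx]$ and $\ba_1,\dots,\ba_l\in\NN_0^m\setminus\{\mathbf 0\}$. Then $\NN_0^m$ is a finite union of sets, each defined by finitely many integral linear inequalities and congruences, on each of which the coefficient of $\bx^{\bv}$ in $U/\prod_j(1-\bx^{\ba_j})$ is a polynomial in $\bv$.
	\item[(C)] (Ginsburg and Spanier~\cite{GS}) A subset of $\NN_0^m$ defined by finitely many integral linear inequalities and congruences is a finite union of linear sets.
\end{itemize}

\begin{lemma}\label{lem:rational}
	Let $E\in\ZZ[[\bx]]$ be a rational function whose series converges absolutely on $\mD^m$. Then $\NN_0^m$ is a finite union of linear sets, on each of which the coefficient of $\bx^{\bv}$ in $E$ is a polynomial in $\bv$.
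\end{lemma}

\begin{proof}
	Write $K_0E=L_0$ with $K_0,L_0$ co-prime in $\ZZ[\bx]$, and hence also in $\CC[\bx]$. Let $J$ be the ideal $(x_1,\dots,x_m)$ of $\ZZ[\bx]$. Truncating $E$ shows that $L_0\in(K_0)+J^n$ for every $n$. By Krull's intersection theorem there is $V\in1+J$ such that $K_0$ divides $VL_0$. Then $K_0$ divides $V$, and so $K_0(\mathbf 0)=\pm1$. The same argument in $\CC[\bx]$, with the Taylor series of $E$ at $\bw\in\mD^m$ and the maximal ideal of $\bw$, gives $K_0(\bw)\ne0$.

	For each $\bw$ on the torus, the polynomial $z\mapsto K_0(z\bw)$ thus has constant term $\pm1$ and no zeros in $\mD$. By Jensen's formula, $\log|K_0(z\bw)|$ has mean $0$ on $|z|=1$. Averaging over $\bw$ shows that (A) applies to $K_0$. No vector $\ba$ in the resulting factorisation has entries of both signs, as otherwise $\bx^{\ba}$ would take every non-zero value on $(\mD\setminus\{0\})^m$ and $K_0$ would vanish in $\mD^m$. Replacing $\ba$ by $-\ba$ changes a factor only by a sign and a monomial, so we may take all $\ba$ in $\NN_0^m$. The monomial is then trivial since $K_0(\mathbf 0)\ne0$. Hence $K_0$ divides a product of factors $1-\bx^{\ba_j}$ with $\ba_j\in\NN_0^m\setminus\{\mathbf 0\}$, and the claim follows from (B) and (C).
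\end{proof}

\paragraph{Trigonometric sums.} Call a tuple of non-zero integers \emph{minimal} if its sum is $0$ and no proper non-empty subsum is $0$. We need the $S$--unit theorem in the following form.
\begin{itemize}
	\item[(D)] (Evertse~\cite{Evertse}, van der Poorten and Schlickewei~\cite{vdPS}) Given $l \ge 2$ and a finite set of primes, there are only finitely many minimal $l$--tuples with greatest common divisor $1$ whose entries have all their prime factors in that set.
\end{itemize}
The next lemma is a weighted variant of a central limit theorem of Fukuyama and Petit~\cite{FP}. The use of (D) for such questions goes back to Philipp~\cite{Philipp}. We include the short proof.

\begin{lemma}\label{lem:clt}
	Let $\gamma\colon\NN\to\RR$ be bounded and supported on the integers composed of a given finite set of primes, with $\sum_n\gamma(n)^2=\infty$. Let $H_y(\theta)=\sum_n\gamma(n)y^n\cos(2\pi n\theta)$, and let $\sigma_y$ be its norm in $L^2[0,1]$. As $y\to1^-$, the distribution of $H_y/\sigma_y$ on $[0,1]$ tends to the standard normal distribution.
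\end{lemma}

\begin{proof}
	Put $w(n)=\frac12\gamma(|n|)y^{|n|}$ for $n\ne0$, so that $\sum_nw(n)^2=\sigma_y^2\to\infty$. Give a tuple $(n_1,\dots,n_M)$ of non-zero integers the weight $\prod_jw(n_j)$. Then $\int_0^1H_y^M$ is the total weight of the $M$--tuples with sum $0$.

	By (D), the minimal $l$--tuples of non-zero weight are multiples of finitely many fixed tuples. By H\"older's inequality their total absolute weight is $O_l(\sum_n|w(n)|^l)=O_l(\sigma_y^2)$. Every tuple with sum $0$ splits into minimal blocks. If some block has length at least $3$, there are at most $(M-1)/2$ blocks, so the tuples with such a splitting have total absolute weight $O_M(\sigma_y^{M-1})$. All other tuples split into pairs $(n,-n)$, which requires $M$ to be even. The tuples compatible with a given pairing of the indices have total weight $\sigma_y^M$. If a tuple is compatible with two different pairings, then two of its pairs have the same absolute value, so these tuples have total weight $O_M(\sigma_y^{M-4}\sum_nw(n)^4)=O_M(\sigma_y^{M-2})$. Therefore $\int_0^1(H_y/\sigma_y)^M$ tends to $(M-1)!!$ for even $M$ and to $0$ for odd $M$. These are the moments of the standard normal distribution, and they determine it.
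\end{proof}

\section{Recurrence relations}\label{sec:rec}

Since $g\in1+z\ZZ[[z]]$, there are unique integers $e(n)$ with
\[
	g(z)=\prod_{n\ge1}(1-z^n)^{-e(n)}.
\]
We set $e(x)=0$ for rational $x\notin\NN$. The right-hand side of~\eqref{eq:g} is a finite product $\prod_n(1-z^n)^{-\eta(n)}$, and comparing exponents gives
\begin{equation}\label{eq:exponents}
	e(n/k_1)+\dots+e(n/k_d)=\eta(n),\qquad\text{where $\eta$ has finite support.}
\end{equation}

A \emph{ray} is a pair $\lambda=(b,q)$ of positive integers such that $q\ge2$ is not a perfect power and $q\nmid b$. We identify it with the progression $\{bq^t:t\ge0\}$ and call $q$ its \emph{ratio}. Different ratios are multiplicatively independent, and different rays with the same ratio $q$ lie in different cosets of $q^{\ZZ}$. In particular, two different rays share at most one point. The following proposition is the main step of the proof.

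\begin{proposition}\label{prop:rays}
	There are a finite set $\Lambda$ of rays and periodic functions $\eps_\lambda\colon\ZZ\to\ZZ$, $\lambda\in\Lambda$, none identically zero, such that
	\[
		e=e_0+\sum_{\lambda\in\Lambda}e_\lambda .
	\]
	Here $e_0\colon\NN\to\ZZ$ has finite support, and for $\lambda=(b,q)$ the function $e_\lambda$ vanishes outside $\lambda$ and satisfies $e_\lambda(bq^t)=\eps_\lambda(t)$ for $t\ge0$.
\end{proposition}

\begin{proof}
	Choose distinct primes $p_1,\dots,p_m$ such that the set $\mS$ of all numbers $\mathbf p^{\bv}=p_1^{v_1}\cdots p_m^{v_m}$, $\bv\in\NN_0^m$, contains the $k_i$ and the support of $\eta$. Write $k_i=\mathbf p^{\bb_i}$ and $K=\sum_i\bx^{\bb_i}$. For $j$ co-prime to $p_1\cdots p_m$ let $E_j=\sum_{\bv}e(j\mathbf p^{\bv})\bx^{\bv}$. By~\eqref{eq:exponents}, $KE_1$ is a polynomial and $KE_j=0$ for $j>1$. So $e$ is supported on $\mS$ and $E_1$ is a rational function.

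	Write $\log g(z)=\sum_{n\ge1}\gamma(n)z^n$, a series that converges in $\mD$. Then
	\begin{equation}\label{eq:gamma}
		\gamma(n)=\sum_{j\mid n}\frac{e(n/j)}j\qquad\text{and}\qquad e(n)=\sum_{j\mid n}\frac{\mu(j)\gamma(n/j)}j,
	\end{equation}
	where $\mu$ is the M\"obius function. In particular,
	\begin{equation}\label{eq:gamma2}
		\gamma(jn)=\gamma(n)/j\qquad\text{for $n\in\mS$ and $j$ co-prime to $p_1\cdots p_m$.}
	\end{equation}
	Let $H_y(\theta)=\log|g(y\exp(2\pi\mathrm i\theta))|=\sum_n\gamma(n)y^n\cos(2\pi n\theta)$, and let $\sigma_y$ be its norm in $L^2[0,1]$. Since $\sum_{j\in\mS}1/j$ converges, the second formula in~\eqref{eq:gamma}, Parseval's identity and~\eqref{eq:logg} give
	\begin{equation}\label{eq:L2}
		\sum_{n\le X}e(n)^2\ll\sum_{n\le X}\gamma(n)^2\ll\sigma_{1-1/X}^2\ll(\log X)^2\qquad(X\ge2).
	\end{equation}
	Thus $e(\mathbf p^{\bv})\ll1+v_1+\dots+v_m$, and $E_1$ converges absolutely on $\mD^m$. By Lemma~\ref{lem:rational}, $\NN_0^m$ is a finite union of linear sets on each of which $e(\mathbf p^{\bv})$ is a polynomial in $\bv$.

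	These polynomials are constant on their linear sets. Otherwise one of the sets would have a point $\bb$ and a generator $\bv$ for which $t\mapsto e(\mathbf p^{\bb+t\bv})$ is a non-constant polynomial. This would give $\sum_{n\le X}e(n)^2\gg(\log X)^3$ for large $X$, contradicting~\eqref{eq:L2}. Hence $e$ is bounded, and by~\eqref{eq:gamma} and~\eqref{eq:gamma2} so is $\gamma$.

	Next, suppose that the constant is non-zero on a linear set with two linearly independent generators. Then $\sum_{n\le X}e(n)^2\gg(\log X)^2$ for large $X$. By~\eqref{eq:L2} and~\eqref{eq:logg} we have $\sigma_y\to\infty$, and there is a constant $B$ such that
	\begin{equation}\label{eq:flat}
		|H_y(\theta)|\le B\sigma_y\qquad\text{for all $\theta$ and all $y$ close to $1$.}
	\end{equation}
	Let $\delta>0$ be the probability that a standard normal variable exceeds $2B+2$, and fix an integer $J>1/\delta$. Split $H_y=H_y'+H_y''$, where $H_y'$ contains the frequencies $jn$ of~\eqref{eq:gamma2} with $j\le J$. By~\eqref{eq:gamma2},
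	\[
		\|H_y''\|_2^2\le\sigma_y^2\sum_{j>J}j^{-2}\le\sigma_y^2/J,\qquad\text{and hence}\qquad\|H_y'\|_2\ge\sigma_y/2.
	\]
	Lemma~\ref{lem:clt} applies to $H'_y$ and shows that $H_y'>(B+1)\sigma_y$ on a set of measure at least $\delta-o(1)$. On this set $|H_y''|>\sigma_y$ by~\eqref{eq:flat}, so its measure is at most $1/J<\delta$ by Chebyshev's inequality. This is a contradiction.

	Consequently, every one of our linear sets on which $e$ is non-zero has parallel generators or none. It corresponds to a single integer, or to a subset $\{bq^t:t\in t_0+\Gamma\}$ of a ray, where $\Gamma$ is a submonoid of $\NN_0$ and hence eventually periodic. So finitely many rays cover the support of $e$, and on each of them $t\mapsto e(bq^t)$ agrees for large $t$ with a periodic function $\eps_\lambda$. Let $\Lambda$ consist of those for which $\eps_\lambda$ is not identically zero. Then $e-\sum_\lambda e_\lambda$ has finite support.
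\end{proof}

The recurrence~\eqref{eq:exponents} now splits into separate recurrences on the rays. Given a ratio $q$, put two indices $i,i'\in\{1,\dots,d\}$ in the same \emph{$q$--class} if $k_i/k_{i'}\in q^{\ZZ}$.

\begin{lemma}\label{lem:split}
	Let $\lambda=(b,q)\in\Lambda$, let $I$ be a $q$--class, and write $k_i=hq^{t_i}$ for $i\in I$, with $h$ independent of $i$ and $t_i \in \ZZ$. Then $\sum_{i\in I}\eps_\lambda(t-t_i)=0$ for all $t\in\ZZ$.
\end{lemma}

\begin{proof}
	Define $\tilde e\colon\QQ_{>0}\to\ZZ$ by $\tilde e(b'q^t)=\eps_{(b',q)}(t)$ for $(b',q)\in\Lambda$ and $t\in\ZZ$, and by $0$ elsewhere. For fixed $x\in\QQ_{>0}$ we have $e(xq^t)=\tilde e(xq^t)$ for all large $t$. So~\eqref{eq:exponents} gives $\sum_{i=1}^d\tilde e(xq^t/k_i)=0$ for all large $t$, and by periodicity for all $t$.

	As $q$ is not a perfect power, the multiplicative group $\QQ_{>0}$ is a direct product $q^{\ZZ}\times G$ with $G$ free abelian. Write $k_i=h_iq^{t_i}$ with $h_i\in G$ for all $i$. For $i\in I$ this changes the given $t_i$ only by a common constant. The $q$--classes are the fibres of $i\mapsto h_i$. Let $M$ be a common period of the functions $\eps_{\lambda'}$. For $\zeta^M=1$ and $x\in G$ put $\hat e_\zeta(x)=\sum_{t\bmod M}\tilde e(xq^t)\zeta^t$. The relation above becomes
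	\[
		\Big(\sum_{i=1}^d\zeta^{t_i}[h_i]\Big)\Big(\sum_{x\in G}\hat e_\zeta(x)[x]\Big)=0
	\]
	in the group ring $\CC[G]$, which is an integral domain. One of the factors vanishes, and in both cases $\hat e_\zeta(x)\sum_{i\in I}\zeta^{t_i}=0$ for all $x \in G$. This holds for every $\zeta$, so Fourier inversion gives $\sum_{i\in I}\tilde e(xq^{t-t_i})=0$ for all $x$ and $t$.
\end{proof}

Summing over a period shows that $\eps_\lambda$ has mean $0$. Hence there is a unique periodic function $\tau_\lambda\colon\ZZ\to\QQ$ of mean $0$ with
\[
	\tau_\lambda(t)-\tau_\lambda(t+1)=\eps_\lambda(t).
\]
All its values lie in one class $\beta_\lambda\in\QQ/\ZZ$. In the setting of Lemma~\ref{lem:split}, the function $\sum_{i\in I}\tau_\lambda(t-t_i)$ is constant and has mean $0$, so it vanishes. Therefore
\begin{equation}\label{eq:beta}
	|I|\,\beta_\lambda=0\quad\text{for every $q$--class $I$,}\qquad\text{and hence}\qquad d\beta_\lambda=0.
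\end{equation}
For $n\in\NN$ and $\lambda=(b,q)$ let $t_\lambda(n)=\min\{t\ge0:n\mid bq^t\}$. If there is no such $t$, we put $t_\lambda(n)=\infty$ and $\tau_\lambda(\infty)=0$. We can now compute the average order of growth of $g$ at the points of $\phi_n$.

\begin{proposition}\label{prop:orders}
	For every $n\in\NN$ we have, as $y\to1^-$,
	\begin{equation}\label{eq:average}
		\frac1{\varphi(n)}\sum_{\xi\in\phi_n}\log|g(y\xi)|=\rho(n)\log\frac1{1-y}+O_n(1),
	\end{equation}
	where
	\begin{equation}\label{eq:rho}
		\rho(n)=\sum_{j\ge1}e_0(jn)+\sum_{\lambda\in\Lambda}\tau_\lambda\big(t_\lambda(n)\big).
	\end{equation}
	Moreover, $\rho(1)=1/d$, and for all $n$ we have $\rho(n)\le1/d$ and
	\begin{equation}\label{eq:relation}
		\sum_{i=1}^d\rho\Big(\frac n{\gcd(n,k_i)}\Big)=-s_n.
	\end{equation}
\end{proposition}

\begin{proof}
	Put $\psi_l(y)=-\log|\Phi_l(y)|/\varphi(l)$, so that $\psi_l(0)=0$. For $l\ge2$ this function is smooth on $[0,1]$, while $\psi_1(y^j)=\log\frac1{1-y}+O_j(1)$. The map $\xi\mapsto\xi^j$ sends $\phi_n$ onto $\phi_{n/\gcd(n,j)}$ with fibres of equal size. The left-hand side of~\eqref{eq:average} is therefore
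	\[
		\sum_{j\ge1}e(j)\,\psi_{n/\gcd(n,j)}(y^j).
	\]
	The contribution of $e_0$ gives the first sum in~\eqref{eq:rho}.

	For $\lambda=(b,q)$, the sequence $n/\gcd(n,bq^t)$ is non-increasing in $t$. Let $l$ be its final value, first attained at $t=t_0$. The terms with $t<t_0$ contribute $O_n(1)$. With $y_t=y^{bq^t}$ and $\chi(x)=\psi_l(x^q)-\psi_l(x)$, the remaining terms contribute
	\[
		\sum_{t\ge t_0}\eps_\lambda(t)\psi_l(y_t)=\tau_\lambda(t_0)\psi_l(y_{t_0})+\sum_{t\ge t_0}\tau_\lambda(t+1)\chi(y_t).
	\]
	The function $\chi$ is smooth on $[0,1]$ and vanishes at $0$. This includes the case $l=1$, where $\chi(x)=-\log(1+x+\dots+x^{q-1})$. Since $y_t$ decreases to $0$ and $\tau_\lambda$ has bounded partial sums, partial summation bounds the last sum by $O_n(1)$. If $l\ge2$, then $t_\lambda(n)=\infty$ and the first term is bounded as well. If $l=1$, then $t_0=t_\lambda(n)$ and the first term is $\tau_\lambda(t_0)\log\frac1{1-y}+O_n(1)$. This proves~\eqref{eq:average}.

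	As $Q$ vanishes at no root of unity, \eqref{eq:growth} gives $\rho(1)=1/d$ and $\rho(n)\le1/d$. For the same reason $\mN(g)$ has order $s_n$ at the points of $\phi_n$. Averaging $\log|\mN(g)(y\xi)|=\sum_i\log|g(y^{k_i}\xi^{k_i})|$ over $\xi\in\phi_n$ yields~\eqref{eq:relation}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first use the inequality $\rho(n)\le1/d$ to show that only one ratio occurs.

\begin{lemma}\label{lem:oneratio}
	All rays in $\Lambda$ have the same ratio $q$, and every $k_i/k_1$ is a power of $q$. If $p$ is a prime dividing $q$, then $1/d-\rho(p^j)\in\NN_0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
	For a ratio $q$, let $\beta(q)\in\QQ/\ZZ$ be the sum of the $\beta_\lambda$ over the rays in $\Lambda$ with ratio $q$. Call $q$ \emph{active} if $\beta(q)\ne0$. By~\eqref{eq:rho} we have $\sum_q\beta(q)\equiv\rho(1)=1/d\pmod1$, so an active ratio exists. Fix a prime $p$ dividing some active ratio. Among the active ratios divisible by $p$, choose $q$ so that the real number $q^{1/\nu_p(q)}$ is largest. We claim that $\beta(q)\equiv1/d\pmod1$.

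	In what follows $\ell$ runs over the primes dividing $q$. For large real numbers $u$ and $v$ consider the integer
	\[
		n(u,v)=p^{\lceil u\nu_p(q)\rceil}\prod_{\ell\ne p}\ell^{\lceil v\nu_\ell(q)\rceil}.
	\]
	The first sum in~\eqref{eq:rho} vanishes at $n(u,v)$. Let $\lambda=(b,q')\in\Lambda$. If some $\ell$ does not divide $q'$, then $t_\lambda(n(u,v))=\infty$. Otherwise put $\kappa_\ell=\nu_\ell(q)/\nu_\ell(q')>0$ and $c_\ell=\nu_\ell(b)/\nu_\ell(q')$. Then $t_\lambda(n(u,v))$ is the ceiling of the largest of the numbers
	\begin{equation}\label{eq:max}
		\kappa_pu-c_p\qquad\text{and}\qquad\kappa_\ell v-c_\ell\quad(\ell\ne p).
	\end{equation}
	We say that such a ray is of the \emph{first kind} if $\kappa_p\ge\kappa_\ell$ for all $\ell$, and of the \emph{second kind} otherwise. The kind depends only on $q'$. Choose $\delta>0$ such that $(1+2\delta)\kappa_p<\max_\ell\kappa_\ell$ for all rays of the second kind, and let
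	\[
		\Omega=\{(u,v): v\ge v_0,\ (1+\delta)v\le u\le(1+2\delta)v\}
	\]
	with $v_0$ large. Throughout $\Omega$, the largest number in~\eqref{eq:max} is $\kappa_pu-c_p$ for a ray of the first kind. For a ray of the second kind it is $\kappa_\ell v-c_\ell$ for one fixed $\ell \neq p$ depending on the ray. Hence
	\[
		\rho(n(u,v))=\rho_1(u)+\rho_2(v)\qquad\text{on }\Omega,
	\]
	where $\rho_1$ and $\rho_2$ collect the rays of the first and second kind. Each is a finite sum of functions $x\mapsto\tau_\lambda(\lceil\kappa x-c\rceil)$ with $\kappa>0$ rational, so each is a periodic step function on $\RR$ with mean $0$. In particular both maxima are non-negative. Since $\Omega$ contains arbitrarily large axis-parallel squares, $\max\rho_1+\max\rho_2\le1/d$, and so
	\begin{equation}\label{eq:rho1}
		0\le\max\rho_1\le1/d.
	\end{equation}

	Modulo $1$, every value of $\rho_1$ is the sum of $\beta(q')$ over the ratios $q'$ of the first kind. The ratio $q$ is one of them. Any such $q'$ satisfies $\nu_\ell(q')/\nu_p(q')\ge\nu_\ell(q)/\nu_p(q)$ for all $\ell$, and therefore $q'^{\,1/\nu_p(q')}\ge q^{1/\nu_p(q)}$. By multiplicative independence, equality holds only for $q'=q$. So $q$ is the only active ratio of the first kind, and $\max\rho_1\equiv\beta(q)\pmod1$. By~\eqref{eq:beta}, $\beta(q)$ is a multiple of $1/d$, and it is not $0$. Now~\eqref{eq:rho1} proves the claim.

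	By~\eqref{eq:beta} and the claim, the size of each $q$--class is divisible by $d$. So there is just one class, and every $k_i/k_1$ is a power of $q$. If $\lambda\in\Lambda$ had a ratio $q'\ne q$, then all $k_i$ in a $q'$--class $I$ would be equal. Lemma~\ref{lem:split} would give $|I|\,\eps_\lambda=0$, which is false. So all rays have ratio $q$.

	Finally, let $p$ now be any prime dividing $q$. Then $t_\lambda(p^j)$ is finite for all $\lambda \in \Lambda$, so~\eqref{eq:rho} gives $\rho(p^j)\equiv\beta(q)\equiv1/d\pmod1$. Since $\rho(p^j)\le1/d$, the last assertion follows.
\end{proof}

The next lemma provides the sets needed for both theorems.

\begin{lemma}\label{lem:construction}
	Let $k_1,\dots,k_d$ be the numbers $k^t$, $t\in T$, with $k$ and $T$ as in Theorem~\ref{thm:main}. Then $\mE(T)\ne\emptyset$, and for every $c$ of the form~\eqref{eq:values} there is an infinite set $\mA$ with $r_{\mA}(n)=c$ for all large $n$.
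\end{lemma}

\begin{proof}
	If $T$ tiles $\ZZ$ with translation set $W$, then $(W\cap\NN_0)\cup\{0,\dots,\max T\}$ is an eventual complement of $T$, because $0\in T$. So $\mE(T)\ne\emptyset$.

	Let $W_1,\dots,W_l$ be eventual complements with excesses $x_1,\dots,x_l$. For $1\le j\le l$ and $t\ge0$ put
	\[
		D_{j,t}(z)=\sum_{a=0}^{p_j-1}z^{a\,p_1\cdots p_{j-1}k^t}.
	\]
	By the uniqueness of mixed radix expansions, $\prod_{j,t}D_{j,t}=1/(1-z)$. Hence every subproduct has coefficients in $\{0,1\}$. Let $f_0=\prod_j\prod_{t\in W_j}D_{j,t}$. Since $D_{j,t}(z^{k^{t'}})=D_{j,t+t'}(z)$,
	\[
		\mN(f_0)=\frac{P_0(z)}{1-z},\qquad P_0=\prod_{j,t}D_{j,t}^{\,c_{W_j}(t)-1},
	\]
	where $P_0$ is a polynomial with $P_0(1)=p_1^{x_1}\cdots p_l^{x_l}$.

	As $d\ge2$, the set $W_1$ misses infinitely many non-negative integers, so the product of the factors not used in $f_0$ has infinitely many terms. Let $R$ be the sum of its first $v$ terms. Then $f_1=Rf_0$ has coefficients in $\{0,1\}$, and $\mN(f_1)=P_1(z)/(1-z)$ for a polynomial $P_1$ with $P_1(1)=v^dP_0(1)$. Finally, $f_2(z)=(1+z+\dots+z^{u-1})f_1(z^u)$ is the generating function of an infinite set. Using $k_1=1$ we get
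	\[
		\mN(f_2)=\frac{P_1(z^u)}{1-z}\prod_{i=2}^d\frac{1-z^{uk_i}}{1-z^{k_i}}.
	\]
	The coefficients of this series are eventually equal to $u^{d-1}P_1(1)=c$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.} Lemma~\ref{lem:construction} shows that the condition in the first statement is sufficient. Multiplying all coefficients by $h$ turns an eventually constant representation function into an eventually periodic one, so the condition in the second statement is sufficient as well.

Conversely, let $r_{\mA}$ be eventually periodic. By Lemma~\ref{lem:oneratio} we have $k_i=hq^{t_i}$ with $h=k_1$, $t_1=0$ and $t_i\in\NN_0$. Fix a prime $p\mid q$ and put $a=\nu_p(q)$ and
\[
	w(t)=\frac1d-\rho(p^{at})\in\NN_0\qquad(t\ge0).
\]
For $\lambda=(b,q)$ and large $t$ we have $t_\lambda(p^{at})=t-\lfloor\nu_p(b)/a\rfloor$. So by~\eqref{eq:rho}, $w$ agrees for large $t$ with a periodic function $\tilde w\colon\ZZ\to\NN_0$. Relation~\eqref{eq:relation} with $n=p^{at+\nu_p(h)}$ gives
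\[
	\tilde w(t-t_1)+\dots+\tilde w(t-t_d)=1
\]
for all large $t$, and by periodicity for all $t\in\ZZ$. It follows that $\tilde w$ is the indicator function of a non-empty set $W$, that the $t_i$ are distinct, and that every integer is uniquely a sum of an element of $T=\{t_1,\dots,t_d\}$ and an element of $W$. This proves the second statement, with $k=q$.

If $r_{\mA}$ is eventually constant, then the constant is positive because $\mA$ is infinite. Every large integer is then represented and hence divisible by $h$, so $h=1$. \qed

\section{Proof of Theorem~\ref{thm:values}}

In view of Lemma~\ref{lem:construction}, it remains to show that an eventual value $c$ of $r_{\mA}$ has the form~\eqref{eq:values}. We use the previous sections with $N=1$ and $k_i=k^{t_i}$. Then $s_n\ge0$ for $n\ge2$, and $k$ has the same prime factors as the ratio $q$ of Lemma~\ref{lem:oneratio}. By Lemma~\ref{lem:cyclotomic},
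\[
	c=P(1)=Q(1)^d\prod_{n\ge2}\Phi_n(1)^{s_n}.
\]
For $n \ge 2$, the value $\Phi_n(1)$ is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise. Hence for every prime $p$,
\begin{equation}\label{eq:valuation}
	\nu_p(c)\in\sum_{j\ge1}s_{p^j}+d\NN_0.
\end{equation}

Suppose first that $p\mid k$, and let $a=\nu_p(k)$. Put $w(j)=1/d-\rho(p^j)\in\NN_0$ for $j\ge1$ and $w(j)=0$ for $j\le0$. Since $\rho(1)=1/d$, relation~\eqref{eq:relation} reads $\sum_iw(j-at_i)=1+s_{p^j}$ for all $j\ge1$. For $1\le j\le a$, the function $w_j(t)=w(at+j)$ therefore vanishes for $t<0$ and satisfies
\[
	\sum_{i=1}^dw_j(t-t_i)=1+s_{p^{at+j}}\qquad(t\ge0).
\]
The right-hand side is always positive and equals $1$ for large $t$. So the support $W_j$ of $w_j$ is an eventual complement of $T$, and $w_j(t)\le1$ for large $t$. Subtracting $1$ and summing over $t$ shows that $\sum_{t\ge0}s_{p^{at+j}}$ is the excess of $W_j$ plus $d\sum_{t\in W_j}(w_j(t)-1)$. By~\eqref{eq:valuation}, $\nu_p(c)$ is a sum of $a$ elements of $\mE(T)$ and an element of $d\NN_0$.

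Now suppose that $p\nmid k$, and let $j\ge1$. Here~\eqref{eq:relation} reads $d\rho(p^j)=-s_{p^j}$. Fix a prime $\ell\mid k$. For $\lambda=(b,q)$ and $x\ge0$, the number $t_\lambda(p^j\ell^x)$ is finite exactly when $p^j\mid b$. By~\eqref{eq:rho}, all the numbers $\rho(p^j\ell^x)$ are thus congruent to $-s_{p^j}/d$ modulo $1$. Relation~\eqref{eq:relation} with $n=p^j\ell^x$ and $x$ large shows that $d$ of them have sum $0$. So one of them lies in $[0,1/d]$, and it must be $0$ or $1/d$. Hence $s_{p^j}\equiv0$ or $-1\pmod d$. As $s_{p^j}\ge0$, it follows from~\eqref{eq:valuation} that $\nu_p(c)\in(d-1)\NN_0+d\NN_0$.

Together, the two cases say that $c$ has the form~\eqref{eq:values}. \qed

\section{Concluding Remarks}

The condition in Theorem~\ref{thm:main} can be checked in finite time, since every tiling of $\ZZ$ by a finite set $T$ is periodic, with a period bounded in terms of the diameter of $T$~\cite{Newman}. Coven and Meyerowitz~\cite{CM} characterised tiles through the cyclotomic divisors of $\sum_{t\in T}x^t$ when $|T|$ has at most two distinct prime factors. A proof of their characterisation for all $T$ has been announced by Prajapati~\cite{Prajapati}. Our arguments do not depend on these results.

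We have determined the forms and the constants, but we have not listed all the sets $\mA$. The proof does restrict them strongly. By Proposition~\ref{prop:rays} and Lemma~\ref{lem:oneratio}, the quotient $f(z)/f(z^{q^M})$ is a rational function for some $M\ge1$. It would be interesting to turn this into an explicit description, as Kiss and S\'andor~\cite{KS} obtained when $r_{\mA}$ is identically $1$. One may also ask, following Ru\'e~\cite{Rue}, for which forms $r_{\mA}$ can eventually be a polynomial of a given positive degree. Our proof of Lemma~\ref{lem:oneratio} uses that $F$ has a simple pole at $1$, so it does not settle this question.

\end{document}
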